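# Linear-Time Model Checking Infinite-State Branching Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A branching process generates a random tree, and so combines nondeterministic and probabilistic branching. Linear-time model checking asks whether, with probability 1, all branches of this tree satisfy an ω-regular specification. The problem has been solved for processes with finitely many types. We solve it for two classes with infinitely many types, in which each node passes a copy of a stack, or of a vector of counters, to its children. The main result is that LTL model checking of pushdown branching processes is decidable, in space polynomial in the process and exponential in the formula. This covers pushdown systems, recursive Markov chains and finite branching processes at once. It holds although the probabilities involved can be transcendental, and although the corresponding problem for recursive Markov decision processes is undecidable. We also prove decidability for counters. The algorithms rest on unambiguous Büchi automata, spectral radii, and a martingale analysis of the critical case.

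## 1 Introduction

Model checking against linear temporal logic (LTL) does not need a finite state space. It is EXPTIME-complete for pushdown systems [BEM97] and EXPSPACE-complete for vector addition systems with states (VASS) [Hab97]. It stays decidable when the nondeterminism of a pushdown system is replaced by probability, which gives probabilistic pushdown automata (pPDAs) or, equivalently, recursive Markov chains [EKM06, EY12]. Having both nondeterminism and probability is another matter. For recursive Markov decision processes (MDPs), qualitative LTL model checking is undecidable, even for a fixed formula [EY15].

Kiefer, Semukhin and Widdershoven [KSW21] studied a different way to combine the two. A multi-type *branching process* (BP) generates a random tree, and one asks whether almost surely all branches satisfy the formula. They showed that this problem, written $\mathbb P(\mathrm{LTL})=1$, is PSPACE-complete, whereas the problem for finite MDPs is 2EXPTIME-complete [CY95]. Their method needs finitely many types.

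In this paper we show that $\mathbb P(\mathrm{LTL})=1$ remains decidable for BPs with a stack and for BPs with counters. Under recursion, the gap between BPs and MDPs thus widens to the gap between decidability and undecidability.

In a *pushdown branching process* (PBP) every node carries a control state and a stack. A randomly chosen rule creates its children, each of which gets its own modified copy of the stack. One may think of a probabilistic recursive program that can fork. For example, start in $pZ$ and use the following rules, where $A\in\{X,Z\}$:

$$
\begin{gathered}
pA\overset{1/2}{\hookrightarrow}\langle pXA\rangle\qquad
pA\overset{1/2}{\hookrightarrow}\langle qA\rangle\qquad
qX\overset{1}{\hookrightarrow}\langle q,q\rangle\\
qZ\overset{1/2}{\hookrightarrow}\langle \mathit{ok}\,Z\rangle\qquad
qZ\overset{1/2}{\hookrightarrow}\langle \mathit{err}\,Z\rangle .
\end{gathered}
$$

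The states *ok* and *err* loop forever. With probability $2^{-n-1}$ the process pushes $n$ copies of $X$. It then pops them, splitting at every pop. So no branch reaches *err* with probability $\sum_{n\ge0}2^{-n-1}2^{-2^n}$. This number is transcendental, by Ridout's theorem [Rid57]. Hence the usual approach to BPs and pPDAs, which describes the probabilities by polynomial equations, is not available.

PBPs generalize three models. If all probabilities are 1, the tree is the unfolding of a pushdown system. If every rule has one child, we have a pPDA. If the stack height never changes, we have a finite BP.

Our main result is that $\mathbb P(\mathrm{LTL})=1$ for PBPs is decidable in space polynomial in the process and exponential in the formula. We work with expected numbers of automaton runs instead of probabilities. These numbers are algebraic or infinite, and they form a finite matrix. If the automaton is unambiguous, the spectral radius of the matrix decides the problem unless it equals 1.

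The remaining critical case is not a rare accident. For the random walk

$$pX\overset{\lambda}{\hookrightarrow}\langle pXX\rangle,\qquad pX\overset{1-\lambda}{\hookrightarrow}\langle p\rangle\tag{1}$$

the spectral radius is 1 for every $\lambda\ge\frac12$, but the walk survives with positive probability only for $\lambda>\frac12$. We show that the critical case is governed by the boundedness of a certain harmonic function, and that this boundedness is decidable.

We also treat *counter branching processes* (CBPs), which generalize VASS in the same way, and prove that $\mathbb P(\mathrm{LTL})=1$ is decidable for them. Table 1 lists the results.

**Remark.** In an MDP the alternatives of a nondeterministic choice are combined by a maximum or a minimum. In a BP all alternatives are explored, and expected numbers of branches are combined by a sum. Maxima over stack contents let a recursive MDP encode the emptiness problem for probabilistic automata. Sums over stack contents satisfy polynomial equations.

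**Related work.** Model checking of finite BPs was introduced in [CDK12]. Unambiguous automata were used for Markov chains in [BKK+23] and for BPs in [KSW21]. Our criterion follows the latter in comparing a spectral radius with 1. Our proof is different, and avoids determinizing the automaton. Cutting a pushdown run at the minima of its stack height is the standard tool for pPDAs [EKM06, EY12].

PBPs are a machine model for probabilistic tree-generating recursion schemes of order 1. One cannot go an order higher, since almost-sure termination is undecidable at order 2 [KDG20]. The decidable higher-order fragments of [LMO22, DFP26] rest on algebraic generating functions.

PBPs and CBPs are branching random walks on infinite graphs, whose survival is in general not determined by first moments [BZ12]. From that area we borrow embedded Galton–Watson processes, additive martingales [Big77] and the second-moment method [Lyo92]. For counters we minimize a Laplace transform, as is done for walks with a barrier [BLSW91] and walks in cones [GR16]. Counter systems with probability but without branching were analyzed using coverability and drift in [BKK+14].

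## 2 Preliminaries

**Pushdown branching processes.** A PBP $\mathcal B$ has finite sets $P$ of control states and $\Gamma$ of stack symbols, a start configuration $p_0X_0$, and finitely many rules

$$pX\hookrightarrow\langle\gamma_1,\dots,\gamma_k\rangle,\qquad k\ge0,\quad \gamma_i\in P\Gamma^{\le2}.$$

The rules for each $pX$ have positive rational probabilities that sum to 1. A *configuration* is an element of $P\Gamma^*$, and the *head* of $pX\beta$ is $pX$. A node labelled $pX\beta$ picks a rule for $pX$ and gets children labelled $\gamma_1\beta,\dots,\gamma_k\beta$. A node with empty stack is a leaf.

**Counter branching processes.** A CBP has a finite set $P$ of control states, a start configuration in $P\times\mathbb N_0^d$, and rules

$$p\hookrightarrow\langle(p_1,\delta_1),\dots,(p_k,\delta_k)\rangle,\qquad \delta_i\in\mathbb Z^d,$$

with probabilities as above. A node labelled $(p,x)$ picks a rule for $p$. It gets a child $(p_i,x+\delta_i)$ for each $i$ with $x+\delta_i\ge0$. The head of $(p,x)$ is $p$.

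**Trees.** All nodes pick their rules independently. Generation $n$ consists of the nodes at depth $n$, and $\mathcal F_n$ is the σ-algebra generated by the tree up to that depth. A *branch* is an infinite path from the root. Specifications are interpreted over its sequence of heads. To make finite maximal paths count as well, one can extend them with a looping state. The existence of a branch with a Borel property is an analytic event, so it is measurable in the completed probability space.

**Automata.** We write DPA for deterministic parity automaton and NBA for nondeterministic Büchi automaton. An NBA is *unambiguous* (a UBA) if no word has two accepting runs. We assume that every state of a UBA lies on an accepting run; the other states can be deleted. Then between any two states there is at most one path with a given label.

**Problems.** The problem $\mathbb P(\mathrm{LTL})=1$ asks, given a process and a formula, whether almost surely all branches satisfy the formula. The problems $\mathbb P(\mathrm{DPA})=1$ and $\mathbb P(\mathrm{NBA})=1$ ask whether almost surely all branches are accepted by a given automaton. The problems $\mathbb P(\mathrm{coUBA})=1$ and $\mathbb P(\mathrm{coNBA})=1$ ask whether almost surely all branches are rejected.

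| | finite BPs [KSW21] | PBPs | CBPs |
|---|---|---|---|
| coUBA | in NC | in PSPACE (Thm. 4) | decidable (Thm. 10) |
| DPA | in NC | in PSPACE (Thm. 8) | decidable (Thm. 10) |
| NBA, coNBA | PSPACE-complete | in EXPSPACE (Thm. 8) | decidable (Thm. 10) |
| LTL | PSPACE-complete | in EXPSPACE (Thm. 8); lower bound in Thm. 9 | decidable (Thm. 10) |

*Table 1. The problems $\mathbb P(\cdot)=1$.*

**Real arithmetic.** We compute in $[0,\infty]$, with $0\cdot\infty=0$. Every polynomial system $x=f(x)$ with nonnegative coefficients has a least solution there, obtained by iterating $f$ from 0.

**Lemma 1.** *For fixed $k$, first-order sentences over $([0,\infty],+,\cdot,\le)$ with rational constants and $k$ quantifier blocks can be decided in PSPACE.*

*Proof.* Encode $\infty$ by $-1$ and name the values of subterms by new variables. This gives a sentence over the reals with at most $k+1$ blocks. For a fixed number of blocks, such sentences are decidable in parallel polynomial time, and so in PSPACE [Ren92, Theorem 1.1]. ∎

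**Martingales.** The next lemma is used for both models.

**Lemma 2.** *Let $(W_n)$ be a nonnegative supermartingale and let $E_n\in\mathcal F_n$. Suppose that for every $K$ there is $\varepsilon>0$ such that, for all $n$, we have $\mathbb P(\sup_kW_k>K\mid\mathcal F_n)\ge\varepsilon$ on $E_n$. Then almost surely only finitely many $E_n$ occur.*

*Proof.* By Lévy's zero-one law the conditional probability tends to the indicator of $\{\sup_kW_k>K\}$. So if infinitely many $E_n$ occur, then almost surely $\sup_kW_k=\infty$. But a nonnegative supermartingale almost surely has a finite limit. ∎

## 3 Basic Results

In this section we reduce $\mathbb P(\mathrm{coUBA})=1$ for PBPs to a question about the components of a finite graph. Fix a PBP $\mathcal B$ and a UBA $\mathcal A$ with states $Q$, initial states $Q_0$ and accepting states $F$.

### 3.1 Particles

Let $U=Q\times P$. In Sections 3 and 4, configurations and heads are those of the product, that is, elements of $U\Gamma^*$ and $U\Gamma$.

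If $\mathcal A$ can move from $q$ to $q'$ reading $pX$, let $w((q,p)X\beta,\,(q',p')\alpha)$ be the expected number of children labelled $p'\alpha$ of a node labelled $pX\beta$. All other values of $w$ are 0. A *path* is a sequence of configurations in which every step has positive weight. The weight $w(\pi)$ of a finite path $\pi$ is the product of its step weights. For a nonnegative function $g$, put

$$(Tg)(\gamma)=\sum_{\gamma'}w(\gamma,\gamma')\,g(\gamma').$$

For $\gamma=(q,p)\alpha$, the *$\gamma$-tree* is the random tree started in $p\alpha$. A *particle* of this tree is a pair $(\nu,r)$ of a node and a state, such that $\mathcal A$ can move from $q$ to $r$ reading the heads of the proper ancestors of $\nu$. The path of $\mathcal A$ that does so is unique. Hence every particle $\xi$ has a configuration $\gamma_\xi$, a path from $\gamma$ to $\gamma_\xi$, and, except at the root, a unique parent particle. A node carries at most $|Q|$ particles.

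Two facts follow directly from the definitions.

- **(F1)** The expected number of particles with a given path $\pi$ is $w(\pi)$. Given $\mathcal F_n$, the expected sum of $g$ over the particles of generation $n+1$ is the sum of $Tg$ over those of generation $n$.
- **(F2)** Suppose a particle at node $\nu$ has configuration $c\beta$, where $c$ is a head. Follow its descendants until their stack first equals $\beta$, and erase $\beta$. The result is distributed as the particles of a $c$-tree. We call it the *copy* below the particle. It depends only on choices made in the subtree of $\nu$.

### 3.2 Segments

Let $m(uX,u')\in[0,\infty]$ be the total weight of the paths from $uX$ to the empty-stack configuration $u'$. Splitting at the first step shows, as for pPDAs, that $m$ is the least solution of

$$
\begin{aligned}
m(uX,u')={}&w(uX,u')+\sum_{v,Z}w(uX,vZ)\,m(vZ,u')\\
&+\sum_{v,v',Y,Z}w(uX,vYZ)\,m(vY,v')\,m(v'Z,u').
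\end{aligned}\tag{2}
$$

A *segment* is a path $\gamma_0\cdots\gamma_n$, with $n\ge1$, such that $\gamma_0$ is a head, $\gamma_n$ has a nonempty stack, and $\gamma_1,\dots,\gamma_{n-1}$ all have higher stacks than $\gamma_n$. We say that it leads from $\gamma_0$ to the head of $\gamma_n$. So a segment is a single step that keeps the height, or a single push, or a push continued up to the matching pop. The total weight of the segments from $uX$ to $vZ$ is therefore

$$S(uX,vZ)=w(uX,vZ)+\sum_Yw(uX,vZY)+\sum_{v',Y}w(uX,v'YZ)\,m(v'Y,v).\tag{3}$$

When paths are concatenated, the stack below the last head of one path is kept underneath the next path. Call a position of a path a *minimum* if no later position has a lower stack. Consider a finite or infinite path that starts in a head and never empties the stack. Cutting it at its minima gives its unique factorization into segments.

### 3.3 Components

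A *component* is a strongly connected component $C$ of the graph whose edges are the positive entries of $S$. A *$C$-segment* leads from a head in $C$ to a head in $C$. A *$C$-path* is an infinite concatenation of $C$-segments. It is *accepting* if it visits $F$ infinitely often.

Call $C$ *relevant* if it is reachable from some head $(q_0,p_0)X_0$ with $q_0\in Q_0$, and some $C$-segment visits $F$. Call $C$ *viable* if, for some $c\in C$, the $c$-tree has with positive probability an infinite line of particles that follows an accepting $C$-path. By (F1) and (F2), this then holds for every $c\in C$.

**Lemma 3.** *The probability that $\mathcal A$ accepts some branch is positive if and only if some relevant component is viable.*

The proof is in Appendix A.

## 4 Co-Unambiguous Büchi Automata

In this section we prove our main technical result.

**Theorem 4.** *For PBPs, the problem $\mathbb P(\mathrm{coUBA})=1$ is in PSPACE.*

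Fix a relevant component $C$ and a head $c\in C$. Let $S_C$ be the restriction of $S$ to $C$. Let $\rho$ be its spectral radius, where $\rho=\infty$ if $S_C$ has an infinite entry.

### 4.1 The Potential

Suppose $\rho=1$. By the Perron–Frobenius theorem there is $y\in(0,\infty)^C$ with $S_Cy=y$. Extend $y$ by 0 to the other heads. Define the *potential* $h$ of a configuration by

$$h(u)=0,\qquad h(uX\beta)=y(uX)+\sum_{u'}m(uX,u')\,h(u'\beta).\tag{4}$$

Then $h(\gamma\beta)\ge h(\gamma)$. Moreover, if $h(\gamma)>0$ then $\gamma$ can reach a configuration with head in $C$.

**Lemma 5.** *On the configurations reachable from $c$, the potential is finite and satisfies $Th=h$.*

By (F1), the total potential $W_n$ of the particles in generation $n$ of the $c$-tree is thus a nonnegative martingale with mean $y(c)$.

We say that there is a *fork* if, with positive probability, the $c$-tree has two distinct siblings that both carry a particle of positive potential. We also put

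$$b_n=(T^nh^2)(c),\qquad D(z)=\sum_{n\ge0}b_nz^n.$$

### 4.2 The Criterion

The following lemma is the core of the paper.

**Lemma 6.** *If $\rho<1$ then $C$ is not viable. If $\rho>1$ then $C$ is viable. If $\rho=1$ then the following are equivalent:*

1. *$C$ is viable.*
2. *There is no fork, and $h$ is bounded on the configurations reachable from $c$.*
3. *There is no fork, and $(1-z)D(z)$ is bounded for $0<z<1$.*

Lemmas 5 and 6 are proved in Appendix B. Let us comment on the critical case.

For the walk (1) with $\lambda\ge\frac12$, take the automaton that accepts everything. Then $m=(1-\lambda)/\lambda$ and $S=\lambda(1+m)=1$. With $y=1$ we get $h(pX^n)=1+m+\dots+m^{n-1}$. This is bounded exactly when $\lambda>\frac12$, as the lemma predicts.

Condition 2 does not by itself give an algorithm. By (4), the potential is computed by a weighted automaton reading the stack, and boundedness of nonnegative weighted automata is undecidable in general [BT00]. Condition 3 replaces the supremum over stacks by a sum over stacks.

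**Remark.** For a finite BP we have $m=0$, the matrix $S$ is rational, and $h$ is bounded. Forks can be found by graph reachability. Together with the NC test for the spectral radius in [KSW21, Section 2], Lemma 6 then gives the NC and PSPACE upper bounds of that paper for coUBA and LTL.

It matters that the two particles in a fork may have different parents. Take the BP with $X\hookrightarrow\langle Y\rangle$ and $Y\hookrightarrow\langle Z_1,Z_2\rangle$, in which each $Z_i$ becomes $X$ or a sink with probability $\frac12$ each. Take the UBA with cycles

$$f\xrightarrow{X}q_i\xrightarrow{Y}r_i\xrightarrow{Z_i}f\qquad(i=1,2),$$

where $f$ is initial and accepting. Here $\rho=1$. The $X$-nodes form a nondegenerate critical Galton–Watson process, so almost surely no branch is accepted. There is a fork, but no single automaton state sees it, and so the "proper branching" test in the arXiv version of [KSW21, Section 5] misses it. Using forks instead repairs that test without changing the complexity bounds.

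### 4.3 Deciding the Criterion

**Lemma 7.** *The relevant components can be computed, and forks can be detected, in polynomial time. One can compare $\rho$ with 1, and decide whether $(1-z)D(z)$ is bounded, in PSPACE.*

The proof, in Appendix B, obtains $D(z)$ from the least solution of a polynomial system. Theorem 4 follows from Lemmas 3, 6 and 7.

## 5 LTL

We can now derive the main result.

**Theorem 8.** *For PBPs, $\mathbb P(\mathrm{LTL})=1$ can be decided in space polynomial in $|\mathcal B|$ and $2^{|\varphi|}$, where $\varphi$ is the formula. The problem $\mathbb P(\mathrm{DPA})=1$ is in PSPACE. The problems $\mathbb P(\mathrm{NBA})=1$ and $\mathbb P(\mathrm{coNBA})=1$ are in EXPSPACE.*

*Proof.* The tableau construction turns $\neg\varphi$ into a UBA with $2^{O(|\varphi|)}$ states [VW86, CSS03]. Apply Theorem 4 to it.

The complement of a DPA is recognized by a UBA of polynomial size. It guesses the largest priority that occurs infinitely often, and the position after the last larger priority. NBAs can be translated into DPAs of exponential size [Pit07], and DPAs can be complemented by shifting priorities. ∎

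For pushdown systems, and for a fixed pPDA, the qualitative problem takes only exponential time in the formula [BEM97, EY12]. The next theorem shows that such a bound is unlikely to extend to PBPs. Recall that PosSLP asks whether a given arithmetic circuit over $\{+,-,\times\}$ computes a positive integer.

**Theorem 9.** *Suppose a language has an exponential-time many-one reduction to almost-sure termination of pPDAs. Then it has a polynomial-time reduction to $\mathbb P(\mathrm{LTL})=1$ for PBPs. In particular this holds for every language in EXPTIME, and for every language with an exponential-time many-one reduction to PosSLP.*

The proof is in Appendix C.

## 6 Counters

In this section we treat CBPs. The test for survival is again spectral, but now ranges over a family of matrices.

**Theorem 10.** *For CBPs, $\mathbb P(\mathrm{LTL})=1$ is decidable, and so are the problems for DPAs, NBAs, coNBAs and coUBAs.*

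The LTL problem is EXPSPACE-hard, since it includes LTL model checking of VASS [Hab97].

Translate the specification into a DPA and take the product. We obtain a CBP whose control states have priorities. Call a branch *bad* if the largest priority that occurs infinitely often on it is odd. We must decide whether a bad branch exists with positive probability.

Consider the VASS that has one transition for every position in every rule. Its coverability graph [KM69] is finite and computable. The vertices are labelled by pairs $(p,\bar x)$ with $\bar x\in(\mathbb N_0\cup\{\omega\})^d$, and the initial vertex is labelled by the start configuration. The graph has two properties.

- **(K1)** At a vertex $(p,\bar x)$, each transition from $p$ whose effect $\delta$ satisfies $\bar x+\delta\ge0$ gives exactly one edge, and there are no other edges. The target has the vector $\bar x+\delta$, possibly with more coordinates set to $\omega$.
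- **(K2)** For every vertex $(p,\bar x)$ and every $B$, some reachable configuration $(p,x)$ agrees with $\bar x$ on the finite coordinates and is at least $B$ on the others.

An edge $e$ has an effect $\delta(e)$ and a weight $w(e)$, the probability of its rule. A *candidate* is a nonempty strongly connected set $H$ of edges such that

- the largest priority in $H$ is odd, and
- $H$ carries a circulation $f:H\to\{1,2,\dots\}$ with $\sum_ef(e)\delta(e)\ge0$.

The candidates can be computed by linear programming.

A candidate defines a finite-type process $\mathcal B_H$. A node at a vertex of $H$ picks a rule and has one child for each position of that rule that is an edge of $H$. The *displacement* of a node is the total effect along its path from the root. It is allowed to be negative. Call $H$ *viable* if, from some start vertex and with positive probability, $\mathcal B_H$ has a branch whose displacement is bounded from below and which visits the largest priority of $H$ infinitely often.

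**Lemma 11.** *A bad branch exists with positive probability if and only if some candidate is viable.*

For $\theta\in[0,\infty)^d$, define a matrix over the vertices of $H$ by

$$M_\theta(s,t)=\sum_{e\in H\text{ from }s\text{ to }t}w(e)\exp(\theta\cdot\delta(e)).$$

Call $H$ *linear* if every rule at every vertex of $H$ has exactly one position in $H$. In that case $\mathcal B_H$ is an irreducible Markov chain. Its *drift* is the expected effect of one step under the stationary distribution.

**Lemma 12.** *A candidate $H$ is viable if and only if at least one of the following holds:*

- *(a) $M_\theta$ has spectral radius greater than 1 for every $\theta\in[0,\infty)^d$.*
- *(b) $H$ is linear, and in each coordinate the drift is positive or all cycles of $H$ have effect 0.*

Both lemmas are proved in Appendix D.

Condition (b) is decidable by linear algebra. Condition (a) fails if and only if $M_\theta y\le y$ for some $\theta\ge0$ and some positive vector $y$. Substituting $z_j=\exp(\theta_j)$ turns this into an existential sentence over the reals. This proves Theorem 10.

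## 7 Conclusions

We have shown that almost-sure LTL model checking of branching processes is decidable with a stack and with counters. In both cases the answer depends only on first moments and on the shape of the rules. The satisfaction probability is never computed.

The complexity bounds are not tight. For PBPs there is a gap between Theorems 8 and 9. For CBPs our algorithm builds the coverability graph and is not primitive recursive, while the lower bound is EXPSPACE.

We have not addressed the problems $\mathbb P(\cdot)=0$, which ask whether almost surely some branch violates the specification. For PBPs they seem to need other methods: a branch that pushes random symbols while spawning children that pop them creates a branching process in a random environment. We also leave open the combination of a stack and counters in one process.

## A Proof of Lemma 3

An accepting run on a branch gives an infinite path from an initial head. The heads at its minima trace a walk in the graph of $S$. From some minimum on, this walk stays in one component $C$, which is then relevant. So the copy below some particle has a line that follows an accepting $C$-path.

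Name the nodes by their addresses. There are countably many choices for the address, the automaton state and $C$. If no relevant component is viable, then each choice has probability 0 by (F2).

Conversely, let $C$ be relevant and viable. Some finite path leads from an initial head to a configuration $c\beta$ with $c\in C$. By (F1), with positive probability some particle follows this path. By (F2), the copy below it has, with positive probability, a line that follows an accepting $C$-path. This line gives an accepting run on a branch. ∎

## B Proofs of Section 4

### B.1 Proof of Lemma 5

Applying (4) twice gives

$$h(vYZ\beta)=y(vY)+\sum_{v'}m(vY,v')\,y(v'Z)+\sum_{v',u'}m(vY,v')\,m(v'Z,u')\,h(u'\beta).$$

Substitute this, and (4) for $h(vZ\beta)$, into $(Th)(uX\beta)$. Collecting terms by (2) and (3) gives

$$(Th)(uX\beta)=(Sy)(uX)+\sum_{u'}m(uX,u')\,h(u'\beta).$$

Let $uX\beta$ be reachable from $c$. By the factorization into segments, $uX$ is reachable from $c$ in the graph of $S$. If $uX\in C$, then $(Sy)(uX)=y(uX)$ by the choice of $y$. Otherwise $uX$ has no edge into $C$, and both values are 0. Hence $Th=h$ at $uX\beta$. At configurations with empty stack, both sides are 0.

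If a path $\pi$ of length $n$ leads from $c$ to $\gamma$, then $w(\pi)h(\gamma)\le(T^nh)(c)=y(c)$. So $h(\gamma)$ is finite. ∎

### B.2 Proof of Lemma 6

**The case $\rho<1$.** By (F1), the expected number of particles in the $c$-tree whose path consists of $k$ $C$-segments is $\sum_dS_C^k(c,d)$. This tends to 0. A line that follows a $C$-path provides such a particle for every $k$. So $C$ is not viable.

**The case $\rho>1$.** A *loop* is a path of positive length from $c$ to a configuration with head $c$. Every loop consists of $C$-segments. Let $a_n$ be the total weight of the loops of length $n$.

We first show that $(a_n)$ is unbounded. Let $S_{C,L}$ be defined like $S_C$, but counting only segments of length at most $L$. Its entries are finite, and increase to those of $S_C$ as $L$ grows. For large $L$ it is irreducible and has spectral radius greater than 1. If $S_C$ is finite this follows by continuity. Otherwise some entry tends to infinity, and that entry lies on a cycle. For such an $L$, the numbers $S_{C,L}^k(c,c)$ grow exponentially along a subsequence. They are at most $\sum_{n\le kL}a_n$, so $(a_n)$ is unbounded.

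Since $C$ is relevant, some loop $\sigma$ visits $F$. Choose $n$ with $w(\sigma)a_n>1$. Let $\Lambda$ be the set of concatenations of $\sigma$ with a loop of length $n$. The paths in $\Lambda$ all have the same length and end in the same automaton state. So a node carries at most one particle with path in $\Lambda$; this is where unambiguousness is used. By (F1), the expected number of *nodes* that carry such a particle is $w(\sigma)a_n>1$.

These nodes lie in one generation, so the copies below them are independent $c$-trees. Repeating the selection in every copy yields a Galton–Watson process with mean greater than 1. It survives with positive probability. By König's lemma there is then a line of particles that follows an infinite concatenation of paths from $\Lambda$. This is an accepting $C$-path.

**The case $\rho=1$: (1) implies (2).** We claim that there is a constant $K$ such that almost surely $W_n\le K$ for all $n$.

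Suppose not. Then $\mathbb P(\sup_nW_n>K)>0$ for every $K$. Let $E_n$ be the event that generation $n$ has a particle with head in $C$. From each of the finitely many heads in $C$, a fixed finite path leads to a configuration with head $c$. So, given $\mathcal F_n$ and on $E_n$, a particle with head $c$ appears within a bounded number of generations, with probability bounded away from 0. Since $h(\gamma\beta)\ge h(\gamma)$, from then on $W$ is at least the martingale of the copy below that particle. Hence Lemma 2 applies, and almost surely only finitely many $E_n$ occur. This contradicts viability and proves the claim.

Every configuration reachable from $c$ occurs with positive probability, so its potential is at most $K$.

Now suppose there is a fork. A particle of positive potential can reach a configuration with head in $C$, and therefore one with head $c$. The subtrees of the two siblings are independent. So with positive probability there are two nodes, neither an ancestor of the other, that both carry a particle with head $c$.

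Repeat this in the copies below them. For every $j$ we obtain a finite tree prefix of positive probability in which $2^j$ leaves carry a particle with head $c$. Condition on this prefix, and let $n$ be at least its depth. Each of the $2^j$ copies contributes at least $y(c)$ to the expectation of $W_n$. For large $j$ this contradicts $W_n\le K$.

**(2) implies (3).** If $h\le K$ on the reachable configurations, then $b_n\le K\,(T^nh)(c)=Ky(c)$. Hence $(1-z)D(z)\le Ky(c)$.

**(3) implies (1).** We bound the second moment of $W_n$, construct a measure on accepting paths, and combine the two.

Since $Th=h$, the parent of a particle of positive potential has positive potential. As there is no fork, almost surely all particles of positive potential in a generation sit at a single node. There are at most $|Q|$ of them. By the Cauchy–Schwarz inequality and (F1),

$$\mathbb E[W_n^2]\le|Q|\,b_n.$$

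Since $(1-z)D(z)$ is bounded, $b_n$ does not tend to infinity. So there is $B$ with $\mathbb E[W_n^2]\le B$ for infinitely many $n$.

Next consider the Markov chain that starts in $c$ and moves from $\gamma$ to $\gamma'$ with probability $w(\gamma,\gamma')h(\gamma')/h(\gamma)$. By Lemma 5 it is well defined, and it never empties the stack. Let $\hat{\mathbb P}$ be its law. The chain begins with a given path $\pi$, ending in $\gamma$, with probability $w(\pi)h(\gamma)/y(c)$.

Suppose the chain is in a configuration $d\beta$, where $d$ is a head. By (4), the probability that its stack ever becomes $\beta$ is

$$\sum_u\frac{m(d,u)\,h(u\beta)}{h(d\beta)}=1-\frac{y(d)}{h(d\beta)}.$$

So the current position is a minimum with probability $y(d)/h(d\beta)$. Therefore the first $k$ segments of the trajectory are $s_1,\dots,s_k$, the last one leading to $d$, with probability

$$w(s_1)\cdots w(s_k)\,y(d)/y(c).$$

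In other words, the segments are produced by an irreducible Markov chain on $C$. At $d$, this chain picks a $C$-segment $s$ leading to $d'$ with probability $w(s)y(d')/y(d)$. Almost surely it picks every $C$-segment infinitely often. As $C$ is relevant, $\hat{\mathbb P}$-almost every trajectory is an accepting $C$-path.

The infinite paths from $c$ form a compact metric space. By inner regularity, there is a closed set $\Omega$ of accepting $C$-paths with $\hat{\mathbb P}(\Omega)\ge\frac12$. Let $\Omega_n$ be the set of their prefixes of length $n$. Let $V_n$ be the total potential of the particles with path in $\Omega_n$. Then $V_n\le W_n$, and $\mathbb E[V_n]\ge y(c)/2$ by (F1). For infinitely many $n$ we thus have

$$\mathbb P(V_n>0)\ge\frac{\mathbb E[V_n]^2}{\mathbb E[V_n^2]}\ge\frac{y(c)^2}{4B}.$$

The events "some particle has its path in $\Omega_n$" decrease with $n$. So with positive probability they all occur. König's lemma then gives an infinite line of particles whose path has all its prefixes in the sets $\Omega_n$. Since $\Omega$ is closed, this path lies in $\Omega$. Hence $C$ is viable. ∎

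### B.3 Proof of Lemma 7

**Components.** Reachability of a regular set of configurations in a pushdown system is decidable in polynomial time [BEM97]. This gives the positive entries of $m$ and $S$. After adding to the control state a bit that records visits to $F$, it also tells which entries of $S$ have a segment that visits $F$. So the relevant components can be computed in polynomial time.

**The potential as a matrix product.** Add an index $*$ to $U$. For $X\in\Gamma$, define a matrix $N_X$ by

$$N_X(u,u')=m(uX,u'),\quad N_X(u,*)=y(uX),\quad N_X(*,u)=0,\quad N_X(*,*)=1.$$

For $\alpha=X_1\cdots X_k$ let $N_\alpha=N_{X_1}\cdots N_{X_k}$. By (4), we have $h(u\alpha)=N_\alpha(u,*)$. The positive entries of the matrices $N_X$ are known. They form a finite automaton that recognizes the configurations of positive potential.

**Forks.** Write $c=(q,p)X$. Consider the pushdown system that runs two copies of $\mathcal A$ along a common path of $\mathcal B$, starting in $(q,q,p)X$. There is a fork if and only if this system can reach a configuration $(q_1,q_2,p')Y\beta$ for which there are

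- a rule $p'Y\hookrightarrow\langle p_1\alpha_1,\dots,p_k\alpha_k\rangle$ and positions $i\ne j$, and
- transitions of $\mathcal A$ from $q_1$ to $r_1$ and from $q_2$ to $r_2$ reading $p'Y$,

such that $h((r_1,p_i)\alpha_i\beta)>0$ and $h((r_2,p_j)\alpha_j\beta)>0$. These configurations are recognized by an automaton of polynomial size. So forks can be detected in polynomial time.

**The series $D$.** Fix $z\in(0,1)$. Let $m_z$ be the least solution of (2) with $w$ replaced by $zw$. It counts each path $\pi$ with weight $z^{|\pi|}w(\pi)$. Let $\bar N_\alpha=N_\alpha\otimes N_\alpha$ be the Kronecker square, so that $\bar N_{\alpha\beta}=\bar N_\alpha\bar N_\beta$. Let $e_v$ be the unit row vector with index $(v,v)$. For a head $d$, define the row vector

$$R(d)=\sum_\pi z^{|\pi|}w(\pi)\,e_v\bar N_\alpha.$$

The sum ranges over the finite paths $\pi$ from $d$, including the path of length 0, whose last configuration $v\alpha$ has a nonempty stack. The $(*,*)$-entry of $e_v\bar N_\alpha$ is $h(v\alpha)^2$. Hence $D(z)$ is the $(*,*)$-entry of $R(c)$.

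Splitting off the first segment gives

$$
\begin{aligned}
R(uX)={}&e_u\bar N_X+z\sum_{v,Z}w(uX,vZ)\,R(vZ)\\
&+z\sum_{v,Y,Z}w(uX,vYZ)\Big(R(vY)\,\bar N_Z+\sum_{v'}m_z(vY,v')\,R(v'Z)\Big).
\end{aligned}\tag{5}
$$

The $k$-th iterate of (5) from 0 is the sum over the paths with fewer than $k$ segments. So $R$ is the least solution of (5), a system of polynomial size.

**The sentences.** Being the least solution of a polynomial system can be expressed with one universal block. By Perron–Frobenius theory:

- $\rho\le1$ if and only if $S_Cy\le y$ for some $y\in(0,\infty)^C$;
- $\rho=1$ if and only if $S_Cy=y$ for some $y\in(0,\infty)^C$.

If $S_C$ has an infinite entry, then no such $y$ exists, as required. Here $S_C$ is given by (3) in terms of the least solution $m$ of (2).

Boundedness of $(1-z)D(z)$ says the following: there are $m$ and $y$ as above, and $K<\infty$, such that for all $z\in(0,1)$ the least solutions $m_z$ and $R$ satisfy $(1-z)R(c)_{(*,*)}\le K$.

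All these sentences have polynomial size and a bounded number of quantifier blocks. Lemma 1 decides them in PSPACE. ∎

## C Proof of Theorem 9

PosSLP reduces in polynomial time to almost-sure termination of pPDAs [EY09, Section 5]. So it suffices to prove the first claim.

Let the reduction map an input $x$ to a pPDA $\Delta_x$. We may assume that the random choices of $\Delta_x$ are fair coin tosses, since a rational probability can be sampled by a small gadget that terminates almost surely. The states and stack symbols of $\Delta_x$ have names of length polynomial in $|x|$. Its rules can be looked up in exponential time.

A deterministic machine with a stack and a work tape of polynomial length can decide every language in EXPTIME [Coo71]. It can do so above a marker, leaving the rest of its stack intact. Hence there is a fixed machine $\mathcal M$, with a stack, a polynomial work tape and a fair coin, that simulates $\Delta_x$ on input $x$. It halts almost surely if and only if $\Delta_x$ terminates almost surely.

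We may assume that each step of $\mathcal M$ tosses one coin, reads the top stack symbol, and performs one stack operation, never removing the bottom symbol. Encode the input, control state, head positions and work tape of $\mathcal M$ by a string of $\ell$ bits, where $\ell$ is polynomial in $|x|$.

We build a PBP that uses the stack alphabet of $\mathcal M$ and works in rounds of $\ell+2$ steps.

- In each of the first $\ell$ steps, a node has two children, one for each value of a bit.
- In the next step, it has one child, chosen by a fair coin.
- In the last step, it has one child for each stack operation, and that child performs the operation.

Each outcome is recorded in the control state. So in each round the heads along a branch show a bit string, a top symbol, a coin and an operation.

Let $\psi$ be an LTL formula which says that the first string is the initial one, that no string is halting, and that in each round the operation and the next string are those prescribed by $\mathcal M$. The last condition is a Boolean formula of polynomial size over two consecutive rounds. So $\psi$ has polynomial size, using next-operators under one always-operator.

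The nodes that are consistent with $\mathcal M$ form a single random path. The coins on this path are independent and fair, so it is distributed as the computation of $\mathcal M$. Some branch satisfies $\psi$ exactly when this computation does not halt. Hence almost surely all branches satisfy $\neg\psi$ if and only if $\Delta_x$ terminates almost surely. ∎

## D Proofs of Section 6

### D.1 Proof of Lemma 11

By (K1), every branch lifts to a unique path in the coverability graph. Given a bad branch, let $H$ be the set of edges that this path uses infinitely often. Then $H$ is strongly connected and its largest priority is odd.

Choose infinitely many positions at one vertex, so that between any two consecutive ones the path uses exactly the edges of $H$. By Dickson's lemma, the counter vector at one of these positions is at most the vector at a later one. The edge counts between the two form the required circulation. So $H$ is a candidate.

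From some node on, the branch is a branch of $\mathcal B_H$. Its displacement is bounded from below because the counters stay nonnegative. There are countably many choices for the node and for $H$. So if no candidate is viable, a bad branch exists with probability 0.

Conversely, let $H$ be viable from a vertex $s$. Choose $B$ so that, with positive probability, some witnessing branch has displacement at least $-B$ in every coordinate throughout. By (K2), with positive probability the CBP reaches a configuration that agrees with $s$ on the finite coordinates and is at least $B$ on the others.

Since $H$ is strongly connected, all its vertices have the same $\omega$-coordinates. So along the edges of $H$ the other counters follow the labels, and stay nonnegative. The witnessing branch is therefore present in the CBP, and it is bad. ∎

### D.2 Proof of Lemma 12

**(b) implies viability.** In a coordinate with positive drift, the displacement almost surely tends to $+\infty$. In a coordinate where all cycles have effect 0, it is bounded. The chain visits every vertex infinitely often.

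**(a) implies viability.** Let $\Phi$ be the polytope of nonnegative real circulations $\mu$ on $H$ with total mass 1. Write $\mu(s)$ for the flow out of the vertex $s$, write $s_e$ and $t_e$ for the source and target of $e$, and put $\delta(\mu)=\sum_e\mu(e)\delta(e)$. The function

$$G(\mu)=\sum_e\mu(e)\log\frac{w(e)\,\mu(s_e)}{\mu(e)}$$

is continuous and concave on $\Phi$, being a conditional entropy plus a linear term.

Let $\rho_\theta$ be the spectral radius of $M_\theta$, with positive eigenvector $y$. The numbers

$$\kappa(e)=\frac{w(e)\exp(\theta\cdot\delta(e))\,y(t_e)}{\rho_\theta\,y(s_e)}$$

are the transition probabilities of a Markov chain on $H$. For $\mu\in\Phi$ the terms with $y$ cancel, and

$$G(\mu)+\theta\cdot\delta(\mu)-\log\rho_\theta=-\sum_e\mu(e)\log\frac{\mu(e)}{\mu(s_e)\,\kappa(e)}\le0.$$

Equality holds for the stationary flow of $\kappa$. Hence $\log\rho_\theta=\max_{\mu\in\Phi}\big(G(\mu)+\theta\cdot\delta(\mu)\big)$.

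Now maximize $G$ over $\Phi$ subject to $\delta(\mu)\ge0$. These constraints are affine. As $H$ is a candidate, they hold at a point of full support, which lies in the relative interior of $\Phi$. So a Lagrange multiplier $\theta\ge0$ exists [Roc70, Theorem 28.2], and the constrained maximum equals $\log\rho_\theta$. By (a), it is positive. By continuity there is a rational $\mu\in\Phi$ of full support with $\delta(\mu)\ge0$ and $G(\mu)>0$.

Fix a vertex $s$, and let $N$ be such that $N\mu$ is integral. Let $\Lambda$ be the set of closed walks from $s$ that use each edge $e$ exactly $N\mu(e)$ times. By the BEST theorem on the number of Euler tours,

$$|\Lambda|\ge\frac{\prod_t(N\mu(t)-1)!}{\prod_e(N\mu(e))!}.$$

By Stirling's formula, the total weight of $\Lambda$ is at least $\exp(NG(\mu)-O(\log N))$. This exceeds 1 for large $N$.

The nodes of $\mathcal B_H$ reached by concatenations of walks in $\Lambda$ then form a Galton–Watson process with mean greater than 1. It survives with positive probability. Every walk in $\Lambda$ has length $N$, has nonnegative effect, and visits every vertex of $H$. So an infinite concatenation of such walks witnesses viability.

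**Viability implies (a) or (b).** Suppose that $H$ is viable and that $\rho_\theta\le1$ for some $\theta\ge0$. Let $y$ be a positive eigenvector of $M_\theta$. For a node $\nu$ of $\mathcal B_H$, write $s_\nu$ for its vertex and $x_\nu$ for its displacement. Then

$$W_n=\sum_{\nu\text{ in generation }n}y(s_\nu)\exp(\theta\cdot x_\nu)$$

is a nonnegative supermartingale. Let $E_n$ be the event that some node in generation $n$ has displacement at least $-B$ in every coordinate. By viability we can choose $B$ so that, with positive probability, all $E_n$ occur.

Suppose some rule at a vertex $t$ has two positions $e\ne e'$ in $H$. Take an Euler tour of the circulation $f$ from the definition of a candidate. Rotating it gives a closed walk from $t$ that starts with $e$, and another that starts with $e'$. They have the same length and nonnegative effect.

So with positive probability a node at $t$ has two descendants at $t$, in the same generation, whose displacements are at least its own. Repeating this gives $2^j$ such descendants, for any $j$. Every vertex reaches $t$ by a fixed path, and $\theta\ge0$. Hence the hypothesis of Lemma 2 holds, which contradicts the choice of $B$.

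Thus every rule has at most one position in $H$, and $\mathcal B_H$ is an irreducible finite Markov chain that may be killed. If some rule had no position in $H$, the chain would almost surely be killed. So $H$ is linear.

Finally, fix a coordinate, and observe the displacement at the returns to the start vertex. This is a random walk with independent, identically distributed, integrable steps, whose mean has the sign of the drift. Such a walk is almost surely unbounded from below unless its mean is positive or its steps are almost surely 0. In the second case every closed walk through the start vertex has effect 0, and so every cycle of $H$ has effect 0. This is (b). ∎
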